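# Weighted $V$-statistics of nonstationary time series: a short proof of the chi-square mixture approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou (2014) showed that degenerate weighted $V$-statistics of piecewise locally stationary time series are approximated in law by mixtures of centered chi-square variables. We derive this theorem, with the same coefficients, from one variance inequality and Lyapunov's central limit theorem. No strong invariance principle or chaining is needed. The proof gives approximation in Wasserstein distance under weaker assumptions, and its lemmas also yield the limit theory of the nondegenerate case.

## 1. Introduction

Let $X_1,\dots,X_n$ be a nonstationary time series and put $t_k=k/n$. From a real symmetric kernel $H$ and real symmetric weights $W_{kj}=W_n(t_k,t_j)$, form

$$V_n=\sum_{k,j=1}^n W_{kj}H(X_k,X_j). \tag{1}$$

Many local estimators, specification tests and spectral estimates have this shape. The main theorem of Zhou (2014, Theorem 3) says that the centered degenerate part of (1) is close in law to $\sum_j\alpha_{n,j}(Z_j^2-1)$, where the $Z_j$ are independent standard normals. His proof applies the strong invariance principle of Wu and Zhou (2011) at finitely many frequencies and transfers it to quadratic forms by summation by parts. It then compares the means and proves tightness over the frequencies by chaining.

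We give a shorter proof. Zhou's Fourier representation makes $H$ a bounded bilinear form on a Hilbert space. Slowly varying weights are nearly constant on blocks of slowly growing length, so the statistic is nearly a quadratic form in normalized block sums. By the ordinary central limit theorem, each block sum can be coupled with a Gaussian vector. A variance inequality, applied to the blocks, bounds the total error by the *largest* coupling error, however many blocks there are. Hence no rate of convergence is needed anywhere.

Earlier limit theorems include de Jong (1987) for independent data, Hsing and Wu (2004) for weighted nondegenerate statistics, and Leucht (2012) for unweighted degenerate statistics of stationary series. Bai, Dette and Wu (2025) treat degenerate statistics of locally stationary functional data. We know of no proof of Zhou's theorem other than his own.

Our ingredients have precedents. Dehling, Sharipov and Wendler (2015) treat von Mises statistics through limit theorems in Hilbert space. The dependence measures are due to Wu (2005), and inequality (8) below is of Efron–Stein type. A scalar version of Lemma 1(b), proved by the same argument, is Lemma E.1 of Liu, Yang and Zhou (2025); see also Yaskov (2015). Blockwise coupling goes back at least to Csörgő and Révész (1975), and Mies and Steland (2023) use it with quantitative Wasserstein bounds for nonstationary partial sums. Bickel and Freedman (1981) use Wasserstein couplings for second-order von Mises functionals of independent data. What we add is the combination described above, which removes the need for a strong approximation.

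Section 2 sets up the model. Section 3 states strengthened forms of Zhou's Theorems 1 and 2, and Section 4 states the main theorem. Section 5 gives two applications and Section 6 contains all proofs. Zhou's Theorem 4, on partial sums of Fourier transforms, is a separate result that we do not treat.

## 2. Preliminaries

We write $|\cdot|$ for Euclidean, Frobenius and Hilbert norms and for cardinality, and $\|U\|_p=(\mathbb E|U|^p)^{1/p}$. The Wasserstein distance $d_p(U,R)$ is the infimum of $\|U-R\|_p$ over all couplings of the two laws. Constants $C$ do not depend on $n$ or on the indices. Conditions keep their labels from Zhou (2014).

### 2.1. Fourier representation of the kernel

**(A1)** For a real function $L$, some $\eta\in(0,1]$ and a complex function $g$ with $\int(1+|(x,y)|^\eta)|g(x,y)|\,dx\,dy<\infty$,
$$H(u,v)=L(u)L(v)\int_{\mathbb R^2}g(x,y)e^{\mathrm i(xu+yv)}\,dx\,dy .$$

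Since $H$ and $W$ are symmetric, we may take $g$ symmetric. Let $\nu$ be the common marginal of the measure $|g(x,y)|\,dx\,dy$, and regard $\mathbb H=L^2(\nu;\mathbb C)$ as a real separable Hilbert space. Define

$$\Phi(u)=\big(x\mapsto L(u)e^{\mathrm ixu}\big)\in\mathbb H,\qquad B(f_1,f_2)=\operatorname{Re}\int_{\mathbb R^2} g(x,y)f_1(x)f_2(y)\,dx\,dy .$$

The form $B$ is symmetric and bilinear, $|B(f_1,f_2)|\le|f_1||f_2|$ by Cauchy–Schwarz, and $H(u,v)=B(\Phi(u),\Phi(v))$.

### 2.2. The time series model

Let $\varepsilon_k$, $k\in\mathbb Z$, be i.i.d. and put $\mathcal F_k=(\dots,\varepsilon_{k-1},\varepsilon_k)$. Fix break points $0=b_0<\dots<b_{r+1}=1$ and measurable filters $G_z(t,\cdot)$ for $t\in[b_z,b_{z+1}]$, $0\le z\le r$. The model is

$$X_k=G_z(t_k,\mathcal F_k)\qquad\text{when }b_z<t_k\le b_{z+1}.$$

We call $(b_z,b_{z+1}]$ the $z$th *regime*. Fix $q>4$.

**(A2)** $L$ is differentiable, $\sup_{[a,b]}|L'|\le C(1+|L'(a)|+|L'(b)|)$ for all $a<b$, and $\|L(X_k)\|_q+\|L'(X_k)\|_q\le C$ for all $k\le n$ and all $n$.

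**(A5)** For some $\rho\in(0,1)$, replacing $\varepsilon_{-h}$ by an independent copy changes $G_z(t,\mathcal F_0)$ by at most $C\rho^h$ in $L^q$, for all $z$, $t$ and $h\ge0$.

## 3. Nondegenerate $V$-statistics

Put $\mu_k=\mathbb E\Phi(X_k)$ and $Y_k=\Phi(X_k)-\mu_k$. Bilinearity gives the Hoeffding decomposition $V_n-\mathbb EV_n=2N_n+D_n-\mathbb ED_n$, where

$$N_n=\sum_{k,j}W_{kj}B(Y_k,\mu_j),\qquad D_n=\sum_{k,j}W_{kj}B(Y_k,Y_j).$$

These are Zhou's $N_n$ and $D_n$, and $V_n=D_n$ when the kernel is degenerate. Let $W_{k,\cdot}=\sum_j|W_{kj}|$ and $W^{(n)}=\sum_kW_{k,\cdot}^2$.

**(A3′)** $\max_kW_{k,\cdot}^2/W^{(n)}\to0$.

**(A4)** $\phi_n:=\operatorname{Var}(N_n)/W^{(n)}$ is bounded away from zero for large $n$.

Zhou's (A3) asks that each big block, and all small blocks together, carry a vanishing share of $W^{(n)}$. Every index lies in some block, so (A3) implies (A3′).

**Theorem 1.** *Under (A1), (A2), (A3′), (A4) and (A5), $N_n/\sqrt{\operatorname{Var}N_n}\Rightarrow N(0,1)$.*

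**Theorem 2.** *Under (A1), (A2) and (A5), $\|D_n-\mathbb ED_n\|_2\le C|W|$ for every symmetric matrix $W$.*

Zhou's Theorem 2 needs eight moments and a growth condition on the weights, and its bound has an extra term.

## 4. Degenerate $V$-statistics

We need two more conditions.

**(A7′)** $\sup_n|W|<\infty$, and $\omega_n:=\big\{\sum_{k<n}\sum_j(W_{k+1,j}-W_{kj})^2\big\}^{1/2}\to0$.

**(A10)** $\|G_z(t,\mathcal F_0)-G_z(s,\mathcal F_0)\|_4\le C|t-s|$ for all $z$ and all $s,t\in[b_z,b_{z+1}]$.

Define the stationary sequences and long-run covariance operators

$$Y_k^z(t)=\Phi(G_z(t,\mathcal F_k))-\mathbb E\Phi(G_z(t,\mathcal F_k)),\qquad \Sigma_z(t)=\sum_{h\in\mathbb Z}\mathbb E[Y_0^z(t)\otimes Y_h^z(t)].$$

Lemma 3 shows that these are well defined. Write $\Sigma(t)=\Sigma_z(t)$ on the $z$th regime. Let $\Gamma_1,\dots,\Gamma_n$ be independent centered Gaussian vectors in $\mathbb H$ with

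$$\operatorname{Cov}\Gamma_k=n\int_{t_{k-1}}^{t_k}\Sigma(t)\,dt .$$

For a symmetric matrix $A$ and finite families $U,R$ of random vectors in $\mathbb H$, write

$$Q(A;U,R)=\sum_{k,j}A_{kj}\{B(U_k,R_j)-\mathbb EB(U_k,R_j)\},\qquad Q(A;U)=Q(A;U,U).$$

Thus $D_n-\mathbb ED_n=Q(W;Y)$.

**Theorem 3.** *Assume (A1), (A2), (A5), (A7′) and (A10). Then*

$$d_2\big(D_n-\mathbb ED_n,\;Q(W;\Gamma)\big)\to0. \tag{2}$$

*Moreover, $Q(W;\Gamma)$ has the law of $\sum_j\alpha_{n,j}(Z_j^2-1)$, where the $\alpha_{n,j}$ are the eigenvalues of this Gaussian quadratic form and $\sum_j\alpha_{n,j}^2=O(1)$. For every bounded continuous $\varphi$,*

$$\mathbb E\varphi(D_n-\mathbb ED_n)-\mathbb E\varphi\Big(\sum_j\alpha_{n,j}(Z_j^2-1)\Big)\to0. \tag{3}$$

**Remark 1.** This contains Zhou's Theorem 3. He assumes (A1), (A10), bounded $|W|$, and (A2) and (A5) with $q>8$. His (A7) requires

$$\mathcal V_n:=\sum_{k<n}\Big\{\sum_j(W_{k+1,j}-W_{kj})^2\Big\}^{1/2}+\Big\{\sum_jW_{nj}^2\Big\}^{1/2}=o\big(n^{-1/4}\log^{-2}n\big).$$

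Since $\omega_n\le\mathcal V_n$, this implies (A7′). We do not use the rest of (A7), condition (A8), the nonsingularity condition (A9), or his condition (A2′) on $xL(x)$.

The coefficients are also his. Identify $\mathbb C$ with $\mathbb R^2$. Then $\Sigma_z(t)$ is the integral operator with his kernel $\Xi_z(t,\cdot)$, and $\Gamma_k$ is his process $\Gamma_n^*(t_k,\cdot)$. So $Q(W;\Gamma)$ is the centered real part of his $\int g\,\varpi_n$.

**Corollary 1.** *If in addition the operator norm $\|W\|_{\rm op}$ tends to zero, then (3) holds with the chi-square mixture replaced by an $N(0,\operatorname{Var}D_n)$ variable.*

## 5. Applications

In both examples $f$ is Lipschitz with compact support.

**Example 1 (local estimation).** Let $W_{kj}=f\big((t_k-t)/\lambda_n,(t_j-t)/\lambda_n\big)/(n\lambda_n)$, with $f$ symmetric and $n\lambda_n\to\infty$. There are $O((n\lambda_n)^2)$ nonzero entries, and neighboring entries differ by $O((n\lambda_n)^{-2})$. Hence $|W|=O(1)$ and $\omega_n=O(1/(n\lambda_n))$, so (A7′) holds. Zhou verifies his conditions for $\lambda_n\gg n^{-1/2}\log^4n$.

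**Example 2 (lag windows).** Let $W_{kj}=\sqrt{m_n}\,f(m_n|t_k-t_j|)/n$, with $m_n\to\infty$ and $m_n/n\to0$. Each row has $O(n/m_n)$ nonzero entries, and neighboring entries differ by $O(m_n^{3/2}/n^2)$. Hence $|W|=O(1)$, $\omega_n=O(m_n/n)$ and $\|W\|_{\rm op}=O(m_n^{-1/2})$, so the weights meet the conditions of Corollary 1. Zhou verifies his conditions for $m_n\ll n^{1/4}/\log^2n$.

## 6. Proofs

Besides textbook facts, we use only the following inequality of Burkholder (1988). If $p\ge2$ and $\Delta_i$ are martingale differences in a Hilbert space, then

$$\Big\|\sum_i\Delta_i\Big\|_p\le(p-1)\Big\|\Big(\sum_i|\Delta_i|^2\Big)^{1/2}\Big\|_p. \tag{4}$$

### 6.1. Auxiliary lemmas

Let $(e_i)_{i\in\mathbb Z}$ be any independent sequence, and consider real or $\mathbb H$-valued functions $F$ of it in $L^p$, $p\ge2$. For $J\subset\mathbb Z$, let $\mathbb E_J$ integrate out $(e_i)_{i\in J}$. Put $\partial_J=\mathrm{Id}-\mathbb E_J$ and $\partial_i=\partial_{\{i\}}$. If $F'$ is obtained from $F$ by replacing $e_i$ with an independent copy, then

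$$\|\partial_iF\|_p\le\|F-F'\|_p\le2\|\partial_iF\|_p. \tag{5}$$

The operators $\mathbb E_J$ are commuting contractions of $L^p$. Hence

$$\|\partial_i\partial_JF\|_p\le2\min\big(\|\partial_iF\|_p,\|\partial_JF\|_p\big), \tag{6}$$

and telescoping, with a passage to the limit if $J$ is infinite, gives

$$\|\partial_JF\|_p\le\sum_{i\in J}\|\partial_iF\|_p. \tag{7}$$

Finally, $F-\mathbb EF$ is the sum of the martingale differences $\mathbb E[\partial_iF\mid e_j,\ j\le i]$. By (4) and Minkowski's inequality,

$$\|F-\mathbb EF\|_p^2\le(p-1)^2\sum_i\|\partial_iF\|_p^2. \tag{8}$$

For a finite family $U=(U_k)$ of centered vectors in $L^p$, define

$$\Theta_p(U)=\sum_{h\in\mathbb Z}\theta_U(h),\qquad\theta_U(h)=\max_k\|\partial_{k-h}U_k\|_p .$$

**Lemma 1.** *For centered families $U,R$, a real vector $c$ and a symmetric matrix $A$:*

*(a) $\big\|\sum_kc_kU_k\big\|_p\le(p-1)\,|c|\,\Theta_p(U)$;*

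*(b) $\|Q(A;U,R)\|_2\le 12\,|A|\,\Theta_4(U)\,\Theta_4(R)$.*

*Proof.* (a) We have $\|\partial_i\sum_kc_kU_k\|_p\le\sum_k|c_k|\theta_U(k-i)$. By Young's convolution inequality, the $\ell^2$ norm in $i$ of the right side is at most $|c|\Theta_p(U)$. Apply (8).

(b) Let $F=Q(A;U,R)$, and let primes denote replacement of $e_i$. Then

$$F-F'=\sum_kB\Big(U_k-U_k',\sum_jA_{kj}R_j\Big)+\sum_jB\Big(\sum_kA_{kj}U_k',\,R_j-R_j'\Big).$$

Let $\kappa_k$ be the norm of the $k$th row of $A$, so that $|\kappa|=|A|$. By (5), Cauchy–Schwarz and part (a) with $p=4$,

$$\|\partial_iF\|_2\le6\sum_k\kappa_k\big\{\theta_U(k-i)\Theta_4(R)+\theta_R(k-i)\Theta_4(U)\big\}.$$

Apply Young's inequality and (8) again. ∎

Unless stated otherwise, we now take $e_i=\varepsilon_i$. The next lemma is a standard type of central limit theorem, proved here for completeness.

**Lemma 2.** *For each $n$, let $\xi_1,\dots,\xi_n$ be real and centered, with $\xi_k$ a function of $\mathcal F_k$. Suppose $\|\partial_{k-h}\xi_k\|_4\le C\tau^h$ for all $h\ge0$ and a fixed $\tau\in(0,1)$. If $|c|=1$, $\max_k|c_k|\to0$ and $\operatorname{Var}\sum_kc_k\xi_k\to\sigma^2$, then $\sum_kc_k\xi_k\Rightarrow N(0,\sigma^2)$.*

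*Proof.* Let $m\to\infty$ so slowly that $m^3\max_kc_k^2\to0$. Cut $\mathbb Z$ into intervals of length $m$, and let $s_k\in\{0,\dots,m-1\}$ be the position of $k$ in its interval. The average of $\sum_kc_k^2\tau^{s_k}$ over the $m$ possible cuts is at most $C/m$. Fix a cut that does no worse than the average.

Put $R_k=\partial_{(-\infty,\,k-s_k)}\xi_k$. By (7), $\|R_k\|_4\le C\tau^{s_k}$, so (6) gives $\|\partial_{k-h}R_k\|_4\le C\tau^{(h+s_k)/2}$. Lemma 1(a), applied to the family $\tau^{-s_k/2}R_k$, yields

$$\Big\|\sum_kc_kR_k\Big\|_4^2\le C\sum_kc_k^2\tau^{s_k}\le C/m\to0 .$$

The variable $\xi_k-R_k$ depends only on the innovations in the interval containing $k$, and it is bounded in $L^4$ by (7). So $\sum_kc_k(\xi_k-R_k)$ is a sum of independent centered interval sums. Their fourth moments add up to at most $Cm^3\sum_kc_k^4\to0$. Lyapunov's theorem finishes the proof, the case $\sigma=0$ being trivial. ∎

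Fix $p\in(4,q)$ from now on.

**Lemma 3.** *Under (A1), (A2) and (A5), there is $\tau\in(0,1)$ such that, for $h\ge0$,*

$$\|\partial_{k-h}Y_k\|_p\le C\tau^h,\qquad\big\|\mathbb E[Y_k\otimes Y_{k+h}]\big\|_{\rm tr}\le C\tau^h. \tag{9}$$

*In particular $\Theta_p(Y)\le C$. If (A10) also holds, then $t\mapsto Y_0^z(t)$ is continuous in $L^p$ on $[b_z,b_{z+1}]$, and $\Sigma_z(t)$ is a covariance operator that is continuous there in trace norm.*

*Proof.* Since $|e^{\mathrm ixu}-e^{\mathrm ixv}|^2\le4|x|^\eta|u-v|^\eta$, conditions (A1) and (A2) give

$$|\Phi(u)-\Phi(v)|\le C\big(1+|L'(u)|+|L'(v)|\big)|u-v|+C|L(v)|\,|u-v|^{\eta/2}.$$

Let $X_k'$ be $X_k$ with $\varepsilon_{k-h}$ replaced by an independent copy. By Cauchy–Schwarz and (A5), $\Phi(X_k)-\Phi(X_k')$ has $L^1$ norm at most $C\rho^{h\eta/2}$. Its $L^q$ norm is bounded by (A2). Interpolation and (5) give the first bound in (9).

The vector $\mathbb E_{(-\infty,k]}Y_{k+h}$ is centered and independent of $Y_k$. So the trace norm in (9) is at most $\|Y_k\|_2\|\partial_{(-\infty,k]}Y_{k+h}\|_2$, which is at most $C\tau^h$ by (7).

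Every rational $t$ in the $z$th regime equals some $t_k$. Thus $\Phi(G_z(t,\mathcal F_0))$ is bounded in $L^q$ on a dense set of $t$. By (A10) and continuity of $\Phi$, it is continuous in probability in $t$. By Fatou's lemma it is bounded in $L^q$ on all of $[b_z,b_{z+1}]$, and hence it is continuous in $L^p$.

The first bound in (9) therefore extends to $Y_k^z(t)$ for all $t$, and the second follows from it as before. So the series for $\Sigma_z(t)$ converges in trace norm, uniformly in $t$, and its terms are continuous. Its sum is the limit of $\operatorname{Cov}\big(m^{-1/2}\sum_{k=1}^mY_k^z(t)\big)$, so it is a covariance operator. ∎

Let $\ell=\ell_n$ be integers with $\ell\to\infty$ and $\ell/n\to0$. A *block* is a set $I$ of consecutive indices with $\ell\le|I|<2\ell$ whose times $t_k$ lie in one regime. Put

$$S_I=|I|^{-1/2}\sum_{k\in I}Y_k,\qquad T_I=|I|^{-1/2}\sum_{k\in I}\Gamma_k .$$

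By Lemmas 1(a) and 3, $\|S_I\|_p\le C$. The vectors $\Gamma_k$ and $T_I$ are centered Gaussian with covariances of bounded trace, so they too are bounded in $L^p$.

**Lemma 4.** *Under (A1), (A2), (A5) and (A10), $\max_Id_4(S_I,T_I)\to0$, where the maximum is over all blocks.*

*Proof.* Let $I=I_n$ attain the maximum. By passing to subsequences, we may assume that $I$ lies in a fixed regime $z$ and that $\max_{k\in I}|t_k-t|\to0$ for some $t\in[b_z,b_{z+1}]$. By Lemma 3, $\max_{k\in I}\|Y_k-Y_k^z(t)\|_2\to0$. Dominated convergence, justified by (9), gives

$$\operatorname{Cov}S_I=\sum_{h\in\mathbb Z}\frac1{|I|}\sum_{k:\;k,\,k+h\in I}\mathbb E[Y_k\otimes Y_{k+h}]\;\longrightarrow\;\Sigma_z(t)$$

in trace norm. The operator $\operatorname{Cov}T_I$ has the same limit. Indeed, it is the average of $\Sigma$ over an interval shrinking to $t$, and at most a fraction $1/\ell$ of that interval lies outside regime $z$.

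Let $\Psi\sim N(0,\Sigma_z(t))$, and let $R$ stand for either $S_I$ or $T_I$. For each $f\in\mathbb H$ we have $\langle f,R\rangle\Rightarrow\langle f,\Psi\rangle$. This follows from Lemma 2 for $S_I$, and from normality for $T_I$.

Let $\pi_m$ project onto the first $m$ vectors of an orthonormal basis of $\mathbb H$. Then $\pi_mR\Rightarrow\pi_m\Psi$ by the Cramér–Wold device. Trace norm convergence gives $\mathbb E|R-\pi_mR|^2\to\mathbb E|\Psi-\pi_m\Psi|^2$, and this limit tends to zero as $m\to\infty$. Hence $R\Rightarrow\Psi$.

Since $R$ is bounded in $L^p$ with $p>4$, Skorokhod's representation and uniform integrability give $d_4(R,\Psi)\to0$. The triangle inequality completes the proof. ∎

### 6.2. Proofs of the theorems

**Proof of Theorem 1.** Apply Lemma 2 with $c_k=W_{k,\cdot}/\sqrt{W^{(n)}}$ and

$$\xi_k=\frac{B\big(Y_k,\sum_jW_{kj}\mu_j\big)}{W_{k,\cdot}\sqrt{\phi_n}},$$

where $\xi_k=0$ if $W_{k,\cdot}=0$. Its hypotheses follow from (A3′), (A4), (9) and $|\mu_j|\le C$. The sum $\sum_kc_k\xi_k$ equals $N_n/\sqrt{\operatorname{Var}N_n}$. ∎

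**Proof of Theorem 2.** Combine Lemmas 1(b) and 3. ∎

**Proof of Theorem 3.** Choose $\ell\to\infty$ so slowly that $\ell/n\to0$ and $\ell\omega_n\to0$. For large $n$, each regime contains at least $\ell$ indices. So $\{1,\dots,n\}$ splits into consecutive blocks $I_1,\dots,I_M$. Write $S_a=S_{I_a}$ and $T_a=T_{I_a}$.

*Step 1: average the weights over blocks.* Let $P$ be the $n\times M$ matrix with orthonormal columns $|I_a|^{-1/2}\mathbf 1_{I_a}$. Put $\Pi=PP^\top$ and $A=P^\top WP$. Then $|A|\le|W|\le C$, and

$$Q(\Pi W\Pi;Y)=Q(A;S),\qquad Q(\Pi W\Pi;\Gamma)=Q(A;T).$$

Multiplication by $\Pi$ replaces each row $w_k$ of $W$ by the average of the rows in its block $I$. By Cauchy–Schwarz, the squared change in that row is at most $|I|\sum_{i,\,i+1\in I}|w_{i+1}-w_i|^2$. Summing over rows gives $|W-\Pi W|\le2\ell\omega_n$. By symmetry, $|W-\Pi W\Pi|\le4\ell\omega_n$.

We have $\Theta_4(Y)\le C$. Taking the $\Gamma_k$ themselves as the independent sequence, we also have $\Theta_4(\Gamma)\le C$. So Lemma 1(b) gives

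$$\|Q(W;Y)-Q(A;S)\|_2+\|Q(W;\Gamma)-Q(A;T)\|_2\le C\ell\omega_n. \tag{10}$$

*Step 2: couple each block separately.* Extend the blocks to a partition $(I_a)_{a\in\mathbb Z}$ of $\mathbb Z$ by adding intervals of length $\ell$. Let $u_a$ be i.i.d. uniform variables, independent of the innovations. From now on the underlying independent sequence is

$$e_a=\big((\varepsilon_k)_{k\in I_a},\,u_a\big).$$

The sum $S_a$ does not depend on $e_b$ for $b>a$. For $h\ge1$, the bounds (7) and (9) give

$$\big\|S_a-\mathbb E[S_a\mid e_b,\ b\ne a-h]\big\|_4\le C\ell^{-1/2}\sum_{k\in I_a}\sum_{i\in I_{a-h}}\tau^{k-i}\le C\ell^{-1/2}\tau^{(h-1)\ell}. \tag{11}$$

These bounds sum over $h\ge1$ to at most $C\ell^{-1/2}$. By (7), the vector $\tilde S_a=\mathbb E[S_a\mid e_a]$ therefore satisfies $\|S_a-\tilde S_a\|_4\le C\ell^{-1/2}$. Lemma 4 then gives $\max_ad_4(\tilde S_a,T_a)\to0$.

For each $a$, choose a coupling of $\tilde S_a$ and $T_a$ whose $L^4$ cost is within $1/n$ of the infimum. Since $u_a$ is independent of $\tilde S_a$, disintegration realizes this coupling as $(\tilde S_a,T_a^*)$, with $T_a^*$ a measurable function of $(\tilde S_a,u_a)$. Each $T_a^*$ depends on $e_a$ alone. So the $T_a^*$ are independent, the family $T^*$ has the same law as $T$, and

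$$\delta_n:=\max_a\|S_a-T_a^*\|_4\to0 .$$

*Step 3: compare the two forms.* We compute $\Theta_4$ with respect to $(e_a)$. At lag $0$ we use $\|\partial_aF\|_4\le2\|F\|_4$. At every other lag, $T^*$ contributes nothing and (11) applies. Hence

$$\Theta_4(S-T^*)\le2\delta_n+C\ell^{-1/2},\qquad\Theta_4(S+T^*)\le C .$$

Since $A$ and $B$ are symmetric, Lemma 1(b) gives

$$\|Q(A;S)-Q(A;T^*)\|_2=\|Q(A;S-T^*,S+T^*)\|_2\le C(\delta_n+\ell^{-1/2})\to0 .$$

Together with (10), this proves (2).

*Step 4: diagonalize.* Let $K$ be the covariance operator of $\Gamma=(\Gamma_1,\dots,\Gamma_n)$ in $\mathbb H^n$. It is block diagonal and of trace class. Identify $B$ with the self-adjoint operator that represents it. The operator

$$\Lambda_n=K^{1/2}(W\otimes B)K^{1/2}$$

is self-adjoint and of trace class. Let $(v_j)$ be an orthonormal eigenbasis, with eigenvalues $\alpha_{n,j}$. The vector $\Gamma$ has the law of $\sum_jZ_jK^{1/2}v_j$, so $\langle\Gamma,(W\otimes B)\Gamma\rangle$ has the law of $\sum_j\alpha_{n,j}Z_j^2$. Centering gives the stated law of $Q(W;\Gamma)$, and Lemma 1(b) gives

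$$2\sum_j\alpha_{n,j}^2=\|Q(W;\Gamma)\|_2^2\le C .$$

Both variables in (2) are thus bounded in $L^2$, hence tight. Since $\varphi$ is bounded and uniformly continuous on compact sets, (2) implies (3). ∎

**Proof of Corollary 1.** The operator norm of $K$ is bounded, so $\max_j|\alpha_{n,j}|\le C\|W\|_{\rm op}\to0$. Hence $\sum_j\alpha_{n,j}^4\to0$. By (2), $\operatorname{Var}D_n-2\sum_j\alpha_{n,j}^2\to0$. Apply Lyapunov's theorem along subsequences on which the bounded sequence $\operatorname{Var}D_n$ converges. ∎
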